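# Signals of a sign-changing dark coupling on the growth of structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cold dark matter (DM) fluid that exchanges energy, at an arbitrary late-time rate $\bar Q(z)$, with a dark energy (DE) fluid of arbitrary equation of state. We ask when growth data separate this model from the uncoupled one with the same expansion history. We work on sub-horizon scales, with smooth DE and no momentum transfer in the DM rest frame. If $\bar Q$ changes sign at most once, the two $f\sigma_8$ curves meet at most once after the coupling starts, whatever its strength. This threshold is sharp. When the transfer is proportional to the local DM density, some couplings with exactly two sign changes act throughout a given redshift window, yet leave $H$, $f\sigma_8$ and the lensing potential there exactly unchanged. Two sign changes also suffice to reproduce any sufficiently small deviation of $f\sigma_8$ in the window. We give the hidden couplings in closed form and bound their amplitude optimally. Finally, we identify observables for which $n$ values determine $n$ Chebyshev coefficients globally, and we find the least number of sign changes compatible with a finite data set. All results are analytic, and no data are fitted.

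## 1 Introduction

Supernovae, baryon acoustic oscillations and the cosmic microwave background (CMB) show that the cosmic expansion is accelerating [1,2]. The DE responsible may exchange energy with DM, which could ease the coincidence problem. No accepted theory fixes the rate $\bar Q$, so it is usually parametrized or reconstructed [3,4]. Several analyses suggest that it changes sign [5,6].

Cueva Solano [7] expanded both $\bar Q/(H\rho_{DM})$ and the equation of state $\omega_{DE}$ in three Chebyshev polynomials. The best fits cross $\bar Q=0$ up to twice and modify the growth curve and the power spectra. From these curves it was concluded that growth data could break the degeneracy between coupled and uncoupled DE. That degeneracy is exact for the background [8,9], and velocities had earlier been proposed as a remedy [10].

The most general result we know is due to You, Cai and Yang [11]. They express $\bar Q$ through $H$, $f\sigma_8$ and their derivatives, for two prescriptions for $\delta Q$. The first needs $\sigma_{8,0}$ as an external input. This reflects the fact that linear data do not fix $\sigma_8$ in general DE models [12]. The second was applied only to mock data, because it relies on high derivatives. Separately, Sapone and Arratia [13] derived a sharp background bound on the coupling needed to mimic a phantom crossing.

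The formulas of [11] leave three questions open. Can a model with a standard early history actually imitate an uncoupled one? If so, for which couplings? And what do finitely many measurements determine? We answer these questions without truncating $\bar Q$ or $\omega_{DE}$. The conclusion of [7] becomes a theorem for all couplings with at most one past sign change, and it fails at two. Our mathematical tools, comparison of cooperative systems and the generalized Rolle argument [14], are classical.

Section 2 describes the background, and Sec. 3 the perturbations and power spectra. Section 4 sets out the constraint method. The results are proved in Sec. 5, and Sec. 6 concludes.

## 2 Interacting dark energy (IDE) background

Consider a flat universe containing baryons, radiation, DM and DE. A prime denotes $d/dN$, where $N=\ln a$. The dark fluids obey

$$
\rho_{DM}'+3\rho_{DM}=I\rho_{DM},\qquad 
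\rho_{DE}'+3(\rho_{DE}+P_{DE})=-I\rho_{DM},\qquad I\equiv\frac{\bar Q}{H\rho_{DM}} . \tag{1}
$$

The coupling vanishes before some time $N_i$ well after recombination. On $[N_i,0]$ it is any bounded, piecewise continuous function. We take $H(N)$ smooth and positive.

The *twin* of an IDE model is the uncoupled model with the same $H(N)$ and the same state at $N_i$. Its quantities carry hats. Let $b$ and $c=1-b$ be its constant baryon and DM fractions of the matter density $\hat\rho_M$, and define

$$
r\equiv\frac{\rho_{DM}}{\hat\rho_{DM}}=\exp\int_{N_i}^{N}I\,dN,\qquad 
m\equiv\frac{\rho_M}{\hat\rho_M}=b+cr . \tag{2}
$$

Equality of the expansion histories means

$$
\rho_{DE}=\hat\rho_{DE}+(1-r)\hat\rho_{DM},\qquad P_{DE}=\hat P_{DE}. \tag{3}
$$

Equations (2) and (3) solve Eq. (1) for every $I$. Thus every coupling has a corresponding $\omega_{DE}=P_{DE}/\rho_{DE}$ that conceals it from geometric probes.

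## 3 IDE with linear perturbations

### 3.1 Perturbed equations

As in [7,11], we take $Q^\mu$ parallel to the DM four-velocity and neglect DE and radiation perturbations on sub-horizon scales. Smoothness of DE is part of the model. Near $\omega_{DE}=-1$ it requires a prescription such as that of [15]. We close the system with

$$
\delta Q=s\,\bar Q\,\delta_{DM},\qquad 0\le s\le1 , \tag{4}
$$

where $s$ is constant. The case $s=1$ gives the growth equation of [7] and is Closure I of [11]. The case $s=0$ is Closure II of [11].

Baryons and DM start with equal density contrasts and velocities. They obey the same Euler equation, so they keep a common velocity divergence $\theta$. With $u=-\theta/(aH)$, the equations are [4,11]

$$
\delta_b'=u,\qquad \delta_{DM}'=u-(1-s)I\delta_{DM},\qquad p'=\frac{S}{aH}, \tag{5}
$$

where

$$
p\equiv a^2Hu,\qquad S\equiv4\pi Ga^3(\rho_b\delta_b+\rho_{DM}\delta_{DM})=-ak^2\phi .
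$$

### 3.2 Structure formation

We take a growing mode, with $\hat\delta>0$ and $\hat u>0$ at $N_i$. Both then stay positive, and so do

$$
\hat f=\frac{\hat\delta'}{\hat\delta},\qquad B\equiv\frac{\hat p'}{\hat p}=\frac{3\hat\Omega_M}{2\hat f}.
$$

Introduce the ratios

$$
V=\frac{u}{\hat u},\qquad \Phi=\frac{\phi}{\hat\phi},\qquad D=\frac{\delta_b}{\hat\delta},\qquad X=r^{1-s}\frac{\delta_{DM}}{\hat\delta},
$$

all equal to 1 at $N_i$. With no expansion in $I$, Eq. (5) becomes

$$
V'=B(\Phi-V),\quad D'=\hat f(V-D),\quad X'=\hat f(r^{1-s}V-X),\quad \Phi=bD+cr^sX. \tag{6}
$$

This is a linear system for $(V,D,X)$ with nonnegative off-diagonal coefficients. Its propagator therefore has nonnegative entries and a positive diagonal. In particular $V,D,X>0$.

Put $\Psi\equiv\Phi-bD=cr^sX>0$. Differentiating $\Phi$ gives

$$
\Phi'=\hat f(mV-\Phi)+sI\Psi , \tag{7}
$$

$$
(\Phi-V)'=-(\hat f+B)(\Phi-V)+c\hat f(r-1)V+sI\Psi . \tag{8}
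$$

**Lemma.** *If $r\ge1$ on $[N_i,N_1]$ and $r\not\equiv1$ there, then $V(N_1)>1$. The same holds with both inequalities reversed.*

*Proof.* The vector $(V-1,D-1,X-1)$ starts at zero. It solves the linear system (6) with the additional source

$$
\big(Bc(r^s-1),\;0,\;\hat f(r^{1-s}-1)\big).
$$

For $r\ge1$ this source is nonnegative, and hence so is the vector. If $s>0$, the first source component is positive on an interval, after which $V>1$. If $s=0$, the third component makes $X>1$, which drives $V$ through the positive coefficient $Bc$. For $r\le1$ all signs reverse. ∎

### 3.3 Matter and CMB power spectra

The total matter contrast is $\delta_M=\hat\delta\,\Phi/m$. For sub-horizon modes, therefore,

$$
P(k,z)=\left(\frac{\Phi}{m}\right)^2\hat P(k,z). \tag{9}
$$

At fixed $H$, a late coupling changes the amplitude of the spectrum but does not move the turnover or the baryon wiggles. Recombination and the distance to last scattering are also those of the twin, so the primary acoustic peaks are unchanged. The coupling enters CMB lensing and the sub-horizon integrated Sachs–Wolfe effect through $\phi=\Phi\hat\phi$. This does not conflict with the shifts reported in [7], where the compared models have different backgrounds.

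## 4 Constraint method and observables

### 4.1 Constraint method

Let $\nu[g]$ be the number of sign changes of $g$ on $[N_i,0]$. It is the supremum of the $n$ for which $g$ takes strictly alternating signs at $n+1$ successive points of continuity. We use two reductions.

**Inversion for $s>0$.** Prescribe a $C^1$, piecewise $C^2$ function $V$ with $V(N_i)=1$ and $V'(N_i)=0$. Equation (6) then fixes $\Phi=V+V'/B$, $D$ and $\Psi$. Equation (7) becomes

$$
s\Psi\,\frac{r'}{r}=\Phi'+\hat f\,\Phi-\hat f(b+cr)V,\qquad r(N_i)=1. \tag{10}
$$

If $\Psi>0$ and $r>0$ solves this equation, then $X=\Psi/(cr^s)$ satisfies the remaining equation in (6). The coupling $I=r'/r$ therefore produces the prescribed $V$.

For $V\equiv1$ the solution is $r\equiv1$. By continuous dependence, a positive solution exists on $[N_i,0]$ whenever $V-1$, $V'$ and $V''$ are uniformly small. Moreover, $I$ depends continuously on these functions in the supremum norm.

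**A single equation for $s=1$ and $s=0$.** Let $\mu=4\pi Ga^3\hat\rho_M$, a constant. For $s=1$ we have $\delta_b=\delta_{DM}=\delta_M$ and $S=\mu m\delta_M$. For $s=0$ we have $S'=\mu mu$. In both cases Eq. (5) reduces to

$$
(\alpha y')'=\beta my,\qquad\text{or}\qquad F'=\beta m-\frac{F^2}{\alpha}\quad\text{with}\quad F\equiv\frac{\alpha y'}{y}. \tag{11}
$$

| Closure | $y$ | $\alpha$ | $\beta$ | $y$ measures | $F$ measures |
|---|---|---|---|---|---|
| $s=1$ | $\delta_M$ | $a^2H$ | $\mu/(aH)$ | $\sigma_8$ | $f$ |
| $s=0$ | $p$ | $aH$ | $\mu/(a^2H)$ | $f\sigma_8$ | $E_G$ |

For two positive solutions with histories $m_1$ and $m_2$, put $W=y_1y_2(F_2-F_1)$. Then

$$
\left(\frac{y_2}{y_1}\right)'=\frac{W}{\alpha y_1^2},\qquad 
W'=\beta(m_2-m_1)y_1y_2,\qquad 
\left(\ln\frac{r_2}{r_1}\right)'=I_2-I_1 . \tag{12}
$$

### 4.2 Observables

Redshift-space distortions measure the velocity, even when matter is not conserved [16]. We therefore define $f=u/\delta_M$, so that $V$ is the ratio of $f\sigma_8$ to its value in the twin.

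Lensing measures $\Phi$. The statistic $E_G$ [17] equals $2S/(3H_0^2u)$, a known multiple of $S/p$. Separate values of $f$ or $\sigma_8$ require further information, such as the galaxy bias.

We treat $H(N)$ and the state at $N_i$ as known. The *survey window* is $J=[N_w,0]$, where $N_i<N_w<0$. A coupling is *hidden* if $V\equiv1$ on $J$.

## 5 Results

We begin with the couplings that growth data always reveal.

**Result 1.** *Let $0\le s\le1$ and $r\not\equiv1$. Let $N_*$ be the last time up to which $r\equiv1$.*

*(a) If $\nu[I]=0$, then $V$ is strictly monotonic on $[N_*,0]$. Moreover, for $N_i\le N_1<N_2\le0$,*

$$
|m(N_1)-1|\le\frac{|V(N_2)-1|}{K},\qquad 
K=\frac1{\hat p(N_2)}\int_{N_1}^{N_2}\Big(1-\frac{\hat\delta(N_1)}{\hat\delta}\Big)\hat p'\,dN . \tag{13}
$$

*(b) If $\nu[I]=1$, then $V-1$ has at most one zero in $(N_*,0]$.*

*Proof.* We take the first sign of $I$ to be positive. The other case follows by reversing inequalities.

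(a) After $N_*$ we have $r>1$ and $I\ge0$, so the source in Eq. (8) is strictly positive. Hence $\Phi>V$ and $V'>0$.

For $N\ge N_1$, Eq. (7) gives $(\hat\delta\Phi)'\ge m(N_1)\hat\delta'$. Since $\Phi(N_1)\ge1$, it follows that

$$
\Phi-1\ge\big(m(N_1)-1\big)\big(1-\hat\delta(N_1)/\hat\delta\big).
$$

Integrating $[\hat p(V-1)]'=\hat p'(\Phi-1)$, with $V(N_1)\ge1$, gives Eq. (13).

(b) Let $I\ge0$ before $N_s$ and $I\le0$ after it. By the Lemma, $V>1$ on $(N_*,N_s]$. Suppose $V$ first returns to 1 at $N_1>N_s$.

The Lemma forces $r<1$ somewhere before $N_1$. Since $r\ge1$ up to $N_s$ and is nonincreasing afterwards, $r<1$ on all of $[N_1,0]$. The source in Eq. (8) is therefore strictly negative there.

At a first return $V'(N_1)\le0$, so $(\Phi-V)(N_1)\le0$. Equation (8) now gives $\Phi<V$ for $N>N_1$. Thus $V$ decreases strictly and never returns to 1. ∎

For any such coupling, two exact values of $f\sigma_8$ at distinct times after $N_*$ cannot both agree with the twin. Both best-fit shapes of [7] belong to this class when switched on at $N_i$, because only one of their reported zeros lies in the past.

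Equation (13) bounds the transferred energy from a single measurement, uniformly in $s$. In the matter era $K=1-3x+2x^{3/2}$, where $x=a_1/a_2$.

Next we find the form that a hidden coupling must take.

**Result 2.** *If a coupling is hidden, then $\Phi\equiv1$ and $\delta_b=\hat\delta+C$ on $J$, for some constant $C$. If $s=0$, then $r\equiv1$ on $J$. If $s>0$, there is a constant $A$ such that*

$$
\frac1r=1+A\,(c\hat\delta-bC)^{-1/s}\quad\text{on }J. \tag{14}
$$

*For $s=1$ one has $A=C$, and*

$$
m=\frac{\hat\delta}{\hat\delta+C},\qquad I=\frac{C\,\hat\delta'}{(c\hat\delta-bC)(\hat\delta+C)} . \tag{15}
$$

*Proof.* With $V\equiv1$, Eq. (6) gives $\Phi\equiv1$, and Eq. (5) gives $\delta_b'=\hat\delta'$. Hence $\hat\delta\Psi=c\hat\delta-bC>0$, and Eq. (7) reads

$$
s(c\hat\delta-bC)\,I=c(1-r)\hat\delta' .
$$

For $s=0$ this forces $r=1$. For $s>0$ it is a homogeneous linear equation for $1/r-1$, with solution (14). For $s=1$ we also have $\Phi=mD$, which gives Eq. (15). ∎

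A hidden coupling thus leaves the lensing potential, its time derivative and $E_G$ unchanged in the window. For $s=1$ its only trace there is the factor $(1+C/\hat\delta)^2$ in Eq. (9), which an unknown linear galaxy bias absorbs. For small $C$ in the matter era, Eq. (15) gives $I\propto1+z=T_0(z)+T_1(z)$. This shape lies within the Chebyshev family of [7].

We now show that these solutions can be reached from the standard initial state. Define

$$
q=\frac{\hat f}{B},\qquad G_s=\hat f-(1-s)\Big(q'+\frac{q\hat f}{s}\Big). \tag{16}
$$

On every background $G_1=\hat f>0$. In the matter era $G_s=(5s-2)/(3s)$, which is positive for $s>2/5$.

**Result 3.** *Let $0<s\le1$, and suppose $G_s(N_0)\ne0$ for some $N_0\in(N_i,N_w)$. Choose either sign. Then every function $V_{\rm obs}$ sufficiently close to 1 in $C^2(J)$, including $V_{\rm obs}\equiv1$, is produced by a coupling that has strictly this sign throughout $J$. This coupling has $\nu[I]=2$ if $G_s(N_0)>0$, and $\nu[I]=3$ if $G_s(N_0)<0$.*

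*Proof.* First take $V_{\rm obs}\equiv1$. Let $x=(N-N_0)/L$, with $N_0+L<N_w$. Put

$$
v=L^2x^2(1-x)^2\quad(0\le x\le1),\qquad v=0\quad\text{elsewhere}.
$$

For small $\epsilon$, Eq. (10) supplies a coupling with $V=1+\epsilon v$ exactly. This coupling is hidden, and it remains to count its sign changes.

Write $r=1+\epsilon\eta+O(\epsilon^2)$ and $bD+cX=1+\epsilon Z+O(\epsilon^2)$. Equation (6) gives

$$
cs\,\eta=v+\frac{v'}{B}-Z,\qquad Z'=\hat f\,[\,v+c(1-s)\eta-Z\,]. \tag{17}
$$

Eliminating $\eta$,

$$
s\,(\hat\delta^{1/s}Z)'=\hat\delta^{1/s}\,[\,\hat fv+(1-s)qv'\,]. \tag{18}
$$

On the support of $v$, the quantities $v'$ and $Z'$ are $O(L)$, as are their $x$-derivatives. Hence, as $L\to0$,

$$
cs\,\eta'\longrightarrow\frac{2(1-6x+6x^2)}{B(N_0)}\quad\text{in }C^1[0,1].
$$

The limit is positive at both ends and has two simple zeros. For small $L$, therefore, $\eta'$ has the sign pattern $+,-,+$ on this interval.

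For $N>N_0+L$, Eqs. (17) and (18) and an integration by parts give

$$
cs\,\eta'=\frac{\hat fZ}{s},\qquad 
s\,\hat\delta^{1/s}Z=\int_{N_0}^{N_0+L}\hat\delta^{1/s}\,G_s\,v\,dN .
$$

For small $L$, then, $\eta'$ has the sign of $G_s(N_0)$ on $(N_0+L,0]$ and is bounded away from zero.

Fix such an $L$. The coefficients of Eq. (10) are smooth in $N$ and $\epsilon$ on each piece, so $I/\epsilon\to\eta'$ in $C^1$ on each piece. For small $\epsilon\neq0$, the exact coupling has the sign pattern of $\epsilon\eta'$. This gives two or three sign changes, as stated. The sign of $\epsilon$ selects the sign on $J$.

Now fix $\epsilon$ and let $\zeta=V_{\rm obs}-1$. Extend $\zeta$ to $N<N_w$ by its second-order Taylor polynomial at $N_w$, multiplied by a fixed smooth cutoff. Choose the cutoff equal to 1 near $N_w$ and to 0 for $N\le N_0+L$. Apply Eq. (10) to $V=1+\epsilon v+\zeta$.

The coupling is unchanged up to $N_0+L$. Afterwards, its change tends uniformly to zero with $\|\zeta\|_{C^2(J)}$. Since it was bounded away from zero there, its sign is preserved. ∎

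Results 1 and 3 together give the threshold:

> For the closure of [7], on every background and for every window, the least number of sign changes of a nonzero hidden coupling is exactly two.

The same holds for any $s>0$ with $G_s>0$ somewhere before the window. In these cases, sufficiently small $f\sigma_8$ residuals can never establish more than two sign changes, however often they oscillate. Nor can they fix the sign of $\bar Q$ inside the window.

This also clarifies the role of $\sigma_{8,0}$ in Closure I of [11]. Using the value extrapolated from the CMB without coupling amounts to setting $C=0$. With that input, the reconstruction returns $\bar Q=0$ from exact data of any hidden model.

If the twin has $\hat\rho_{DE}>0$ and $\hat\omega_{DE}>-1$ on $[N_i,0]$, Eq. (3) shows that small hidden couplings preserve both properties. For a $\Lambda$CDM twin, however, a nonzero hidden coupling must cross the phantom divide. By the Lemma, $r-1$ takes both signs, and hence so does $\rho_{DE}+P_{DE}$.

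Hidden couplings need not be infinitesimal. Their size is controlled by the lensing potential before the window.

**Result 4.** *Let $s=1$. If a hidden coupling has $|\Phi-1|\le\epsilon$ on $[N_i,N_w]$, then*

$$
|C|\le\epsilon\int_{N_i}^{N_w}\frac{\min(\hat p-\hat p_i,\ \hat p_w-\hat p)}{\hat p}\;\hat\delta'\,dN , \tag{19}
$$

*where $\hat p_i=\hat p(N_i)$ and $\hat p_w=\hat p(N_w)$. For every $0<\epsilon<c/(1+b)$, hidden couplings with exactly two sign changes approach this bound.*

*Proof.* Regard $\hat p(V-1)$ as a function of $\hat p$. It vanishes at $\hat p_i$ and $\hat p_w$, and its derivative is $\Phi-1$. Its modulus is therefore at most $\epsilon\min(\hat p-\hat p_i,\hat p_w-\hat p)$. Since $C=\int_{N_i}^{N_w}(V-1)\hat\delta'\,dN$, Eq. (19) follows.

For sharpness, set $\Phi=1+\epsilon g(\hat p)$. Take $g$ continuous, piecewise linear, zero outside $[\hat p_i,\hat p_w]$, and odd about the midpoint. It rises to 1, stays there, falls to $-1$, stays there, and returns to 0. The three ramps have slopes $\pm1/h$.

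Solve Eq. (6) for $V$ and $D$, and set $m=\Phi/D$. Since $\int g\,d\hat p=0$, we have $V\equiv1$ on $J$. Also $1\le V,D\le1+\epsilon$, so $m\ge(1-\epsilon)/(1+\epsilon)>b$ and the DM density is positive. As $h\to0$, $C$ tends to the bound.

The sign of $I$ is that of

$$
(\ln m)'=\frac{\Phi'}{\Phi}-\hat f\,\frac{V-D}{D},\qquad\text{where}\quad[\hat\delta(V-D)]'=\hat\delta V' .
$$

- On the ramps the first term dominates for small $h$, giving the signs $+,-,+$.
- Up to the end of the first plateau $V'>0$. Hence $V>D$, and $I<0$ on that plateau.
- On the second plateau $V'<0$. Hence $I$ changes sign there at most once, from $-$ to $+$.
- On $J$ we have $V=1<D$, so $I>0$.

The complete pattern is $+,-,+$. ∎

In the matter era $\hat\delta\propto a$ and $\hat p\propto a^{3/2}$. For an early onset, the right side of Eq. (19) then tends to

$$
3\,(2^{1/3}-1)\,\epsilon\,\hat\delta(N_w)\approx0.78\,\epsilon\,\hat\delta(N_w).
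$$

To first order in $\epsilon$, a hidden coupling can thus reach $|I(N_w)|\approx0.78\,\epsilon/c$. Requiring positive DE density adds the restriction $(m-1)\hat\rho_M<\hat\rho_{DE}$.

The observables $y$ and $F$ of Sec. 4.1 are free of this ambiguity.

**Result 5.** *Let $s=1$ or $s=0$.*

*(a) Any two couplings satisfy*

$$
\nu[y_2-y_1]\le\nu[F_2-F_1]\le\nu[I_2-I_1]. \tag{20}
$$

*(b) Let $I=\sum_{k=0}^{n-1}\lambda_kT_k(2z/z_i-1)$, where $z_i$ is the redshift at $N_i$. The values of $y$ at any $n$ distinct redshifts in $[0,z_i)$ determine $\lambda\in\mathbb R^n$ uniquely, and the Jacobian of this map is everywhere nonsingular. The same holds for $F$.*

*Proof.* (a) Suppose $g$ is continuous and piecewise $C^1$, vanishes at $N_i$, and alternates in sign at $j+1$ later points. Its $j+1$ successive increments, starting from $N_i$, also alternate. Hence $\nu[g']\ge\nu[g]$.

Apply this to $y_2/y_1-1$, $W$ and $\ln(r_2/r_1)$ in Eq. (12). Since $m_2-m_1$ has the sign of $\ln(r_2/r_1)$, Eq. (20) follows.

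(b) Suppose two coefficient vectors give the same data. For $F$ data, $W$ has $n$ zeros after $N_i$. For $y$ data the same follows from Rolle's theorem, since $y_2/y_1=1$ also at $N_i$.

Because $W(N_i)=0$, Rolle's theorem gives $n$ zeros of $m_2-m_1$ after $N_i$. Thus $\ln(r_2/r_1)$ has $n+1$ zeros, counting $N_i$, and $I_2-I_1$ has $n$ zeros. A polynomial in $z$ of degree below $n$ with $n$ zeros vanishes identically.

For the Jacobian, let a dot denote a directional derivative in $\lambda$. Then

$$
(\dot y/y)'=\dot F/\alpha,\qquad (y^2\dot F)'=\beta cy^2\dot r,\qquad(\dot r/r)'=\dot I ,
$$

with zero initial values. The same zero count shows that a direction leaving the data stationary has $\dot I=0$. ∎

The number $n$ is minimal, since there is no continuous injection of $\mathbb R^n$ into $\mathbb R^{n-1}$. For $n$ such data with a fixed positive definite covariance, the Fisher matrix of $\lambda$ is never singular. Every stationary point of $\chi^2(\lambda)$ is then an exact fit, so there is at most one.

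Finally, for $F$ data the parametrization can be dropped altogether. Suppose $F$ takes the values $F^{(j)}$ at $N_i<N_1<\dots<N_n\le0$. Let $F^{(0)}$ be its known value at $N_i$, and set $M_0=1$. On the $j$th interval, let $M_j>b$ be the constant value of $m$, if there is one, for which Eq. (11) carries $F^{(j-1)}$ to $F^{(j)}$.

**Result 6.** *Let $s=1$ or $s=0$. Some coupling fits the data if and only if all the $M_j$ exist. In that case, suppose consecutive $M_j$ are distinct. Then, over all couplings that fit,*

$$
\min\nu[I]=\text{the number of sign changes in }(M_1-M_0,\dots,M_n-M_{n-1}), \tag{21}
$$

$$
\inf\int_{N_i}^{0}\frac{|\bar Q|}{H\hat\rho_M}\,dN=\sum_{j=1}^n|M_j-M_{j-1}| . \tag{22}
$$

*Proof.* By the equation for $W$ in (12), the final value of $F$ on an interval increases strictly with $m$. So $M_j$ is unique. If a history $m$ fits the data, the constants $\min m$ and $\max m$ on that interval give final values that bracket $F^{(j)}$. By continuity, $M_j$ exists and exceeds $b$.

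Compare this history with the constant $M_j$. Their function $W$ vanishes at both ends of the interval, so $m=M_j$ at an interior point. Thus $m$ takes the values $M_0,\dots,M_n$ in order. Since $m'=\bar Q/(H\hat\rho_M)$, the right sides of Eqs. (21) and (22) are lower bounds.

Conversely, suppose all the $M_j$ exist. On each interval, join the preceding value of $m$ to a constant $\tilde M_j$ by a linear ramp of length $h$. For any small $e>0$, the choices $\tilde M_j=M_j\pm e$ give final values that strictly bracket $F^{(j)}$ once $h$ is small. An intermediate choice therefore fits exactly. Keep $m$ constant after $N_n$.

For small $e$, the ramps have the signs of $M_j-M_{j-1}$, which attains Eq. (21). Letting $e\to0$ gives Eq. (22). ∎

Unlike the inversion formulas of [11], Results 5 and 6 use no derivatives of the growth data.

## 6 Conclusions

We have determined when linear growth separates an IDE model from the uncoupled model with the same expansion history. A coupling with at most one sign change always leaves a signal in $f\sigma_8$. This holds at any strength, with baryons included, and for every closure (4). It extends the conclusion of [7] from particular best fits to a whole class of functions.

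For the closure of [7], that conclusion fails at two sign changes. Such couplings can be exactly invisible to distances, redshift-space distortions and lensing inside the survey window. They can still be detected through the potential at higher redshift, as Eq. (19) quantifies, or through a direct measurement of $f$ or $\sigma_8$. These last two observables also determine the Chebyshev coefficients at every order. For $\delta Q=0$, the same role is played by $E_G$ and $f\sigma_8$.

The results assume linear sub-horizon perturbations, smooth DE, geodesic DM, and a known expansion history and initial state. We have not propagated the uncertainties in these inputs, and we report no new observational limits. The exact threshold remains open for intermediate closures with $G_s\le0$ throughout, and for couplings with momentum transfer or a fifth force.
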